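\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\Wpr}{\mathcal{W}_{\mathfrak{q},\mathfrak{t}}(\mathfrak{sl}(N))}
\newcommand{\Wsub}{\mathcal{W}^{\mathrm{sub}}_{\mathfrak{q},\mathfrak{t}}(\mathfrak{sl}(N))}
\newcommand{\Apr}{\mathcal{A}^{\mathrm{pr}}}
\newcommand{\Asub}{\mathcal{A}^{\mathrm{sub}}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}

\title{Deformed subregular W-algebras and root bosons:\\
a short proof of Inverse Quantum Hamiltonian Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein, Bourgine and Fursman have shown that the deformed subregular W-algebra $\Wsub$ embeds in $\Wpr$ tensored with a Heisenberg algebra of rank two. A shorter proof of this theorem is given. The tail of the subregular quiver is identified with the root bosons of the principal algebra, and is then detached by redefining a single vertex operator. This substitution yields the images of all the generators, together with the null vector that determines the rank of the remaining Heisenberg algebra. The argument is the same for every $N\geq2$.
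\end{abstract}

\tableofcontents

\section{Introduction}

The algebra $\Wpr$ is a two-parameter deformation of the principal W-algebra, built from $N-1$ free bosons by a difference Miura transform \cite{SKAO96,AKOS96,FF96}. The subregular W-algebra, or Feigin--Semikhatov algebra \cite{FS04}, was deformed much later. Harada obtained a deformation by gluing quantum toroidal algebras \cite{Har20}, and Feigin, Jimbo and Mukhin obtained one from qq-characters \cite{FJM22}.

In the conformal case, the subregular algebra embeds in the principal algebra tensored with a half-lattice algebra. This \emph{inverse quantum Hamiltonian reduction} is due to Semikhatov and Adamovi\'c for $N=2$ \cite{Sem94,Ada19}, to Adamovi\'c, Kawasetsu and Ridout for $N=3$ \cite{AKR21}, and to Fehily in general \cite{Feh23}. Bershtein, Bourgine and Fursman defined the algebra $\Wsub$ from the decorated quiver of Figure~\ref{fig:quiver}, and proved a deformed version of the embedding \cite[\S4.3]{BBF26}.

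Their proof, the only one that we know of, works with the $N$ products $\no{X_1(z)\cdots X_i(z)}$ of the vertex operators attached to the quiver. The operator product expansions (OPEs) of all pairs of these products are computed, and compared with those of the vertex operators $\Lambda_i(z)$ of the principal algebra. The discrepancy gives the self-commutator of a dressing field $U(z)$. This field is then expressed in the original oscillators, in order to check that the frozen vertices decouple. The rank of the Heisenberg factor is a direct verification on a matrix containing the self-commutator of $U(z)$. Finally, the claims on higher generators rest on closed formulas obtained by computing residues.

We work with roots instead of weights. The vertices $2,\dots,N$, which we call the \emph{tail}, carry the root bosons of the principal algebra, and $X_1(z)$ pairs with them exactly as $\Lambda_1(z)$ does. Therefore the ratio $U=X_1/\Lambda_1$ commutes with the tail, and this already gives the embedding. Neither the OPEs of the products nor the self-commutator of $U(z)$ are needed. The higher generators are treated afterwards, when only the positions of some poles matter. The last of them supplies a null vector, and its verification reduces to the two recursions for a geometric sum. As a by-product, we find the form of every higher generator.

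The embedding itself is the one found in \cite{BBF26}. The field $U(z)$, the null vector and the cancellation of poles used below all appear there, as does the observation that the tail is a part of the principal quiver. Splitting off the principal roots by a change of free fields is also Fehily's method in the conformal case \cite{Feh23}. Our contribution is the shorter argument. It uses the definitions of \cite{AKOS96,BBF26}, and no other result from these papers.

In Section~\ref{sec:def} we recall the two free field realizations. In Section~\ref{sec:IQHR} we state and prove the embedding theorem.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  unf/.style={draw,circle,inner sep=1pt,minimum size=7mm},
  fro/.style={draw,rectangle,inner sep=3pt}]
\node[fro] (a) at (0,1.2) {$0^-$};
\node[fro] (b) at (0,-1.2) {$(N+1)^+$};
\node[unf] (x1) at (2.2,0) {$1$};
\node[unf] (x2) at (4.4,0) {$2$};
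\node[minimum size=7mm] (d) at (6.4,0) {$\cdots$};
\node[unf] (xN) at (8.4,0) {$N$};
\draw[->,very thick] (a) -- node[left] {$q_3,1,\dots,q_3^{3-N}$} (b);
\draw[->] (x1) -- node[above] {$q_1$} (a);
\draw[->] (b) -- (x1);
\draw[->] (x1) to[bend left=12] (x2);
\draw[->] (x2) to[bend left=12] node[below] {$q_3$} (x1);
\draw[->] (x2) to[bend left=12] (d);
\draw[->] (d) to[bend left=12] node[below] {$q_3$} (x2);
\draw[->] (d) to[bend left=12] (xN);
\draw[->] (xN) to[bend left=12] node[below] {$q_3$} (d);
\draw[->] (x2) to[out=65,in=115,looseness=7] node[above] {$q_1$} (x2);
\draw[->] (xN) to[out=65,in=115,looseness=7] node[above] {$q_1$} (xN);
\end{tikzpicture}
\caption{The quiver $\mathcal{Q}_N^{\mathrm{sub}}$ of \cite{BBF26}. The thick arrow stands for $N-1$ arrows.}
\label{fig:quiver}
\end{figure}

\paragraph{Future directions.}
The first step of the proof involves only the tail and the vertex to which it is attached. The mutated quivers of \cite[\S4.2]{BBF26} have in general two tails. It would be natural to detach both, and to look for embeddings involving two principal algebras. We do not pursue this here.

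\paragraph{Notations}
We fix $N\geq2$ and complex numbers with $q_1q_2q_3=1$. As in \cite{BBF26}, they are \emph{generic}: $q_1^aq_2^bq_3^c=1$ with $a,b,c\in\mathbb{Z}$ holds only if $a=b=c$. We write $q_2=q^2$, $(\mathfrak{q},\mathfrak{t})=(q_2,q_1^{-1})$, and
\[
\kappa=(1-q_1)(1-q_2),\qquad \sigma_k=1+q_3+\cdots+q_3^{k-1},\qquad \delta(x)=\sum_{n\in\mathbb{Z}}x^n.
\]
The expression $f^{[n]}$ is obtained from $f$ by replacing each $q_i$ with $q_i^n$.

\section{Deformed W-algebras and their free field realizations}\label{sec:def}

This section contains only definitions. We first fix our conventions for vertex operators, and then introduce the principal and subregular algebras by their Miura transforms.

\subsection{Heisenberg algebras and vertex operators}

A \emph{Heisenberg algebra} is generated by oscillators $x_{i,n}$ ($n\neq0$) and by invertible zero modes $X_i$ commuting with them, with the relations
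\begin{equation}
[x_{i,n},x_{j,m}]=\frac{\delta_{n+m,0}}{n}\,C_{ij}^{[n]}\quad(n>0),\qquad X_iX_j=q^{2\epsilon_{ij}}X_jX_i.
\end{equation}
Oscillators with $n$ of the same sign commute. The \emph{rank} of the algebra is the rank of the matrices $C^{[n]}$, that is, the number of free bosons needed to realize it. Its vertex operators are
\begin{equation}
X_i(z)=X_i\exp\Big(\sum_{n>0}x_{i,-n}z^n\Big)\exp\Big(\sum_{n>0}x_{i,n}z^{-n}\Big).
\end{equation}
The normal ordered product adds the exponents, and orders the zero modes symmetrically, so that $X_iX_j=q^{\epsilon_{ij}}\no{X_iX_j}$. It is commutative. We write $V(z)V'(w)::f$ for $V(z)V'(w)=f\,\no{V(z)V'(w)}$. Then
\begin{equation}\label{eq:wick}
X_i(z)X_j(w)::q^{\epsilon_{ij}}\exp\Big(\sum_{n>0}\frac{C_{ij}^{[n]}}{n}\frac{w^n}{z^n}\Big),
\end{equation}
and the OPE of two normal ordered monomials is the product of the OPEs of their factors.

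All algebras and tensor products are completed in the usual way: an infinite sum of normal ordered monomials is allowed if only finitely many of them have annihilation degree below any given bound. Changes of basis among oscillators with the same $n$ preserve this condition. A current belongs to an algebra if its Fourier modes do. Finally, $T$ is the shift operator, with $Tf(z)=f(q_3z)T$ and $T\cdot1=1$.

\subsection{The algebra $\Wpr$}

The standard realization \cite{AKOS96} uses the Heisenberg algebra $\Apr$ with oscillators $\lambda_{i,n}$ and central zero modes $\Lambda_i$, $i=1,\dots,N$, constrained by
\begin{equation}\label{eq:constraint}
\sum_{i=1}^Nq_3^{in}\lambda_{i,n}=0,\qquad \Lambda_1\cdots\Lambda_N=1.
\end{equation}
Since $q_3$ is not a root of unity, the \emph{root bosons} $\alpha_{j,n}=\lambda_{j,n}-\lambda_{j-1,n}$, $j=2,\dots,N$, form a basis of the span of the $\lambda_{i,n}$. The commutation relations are, for both signs of $n$,\footnote{This is the formula of \cite[\S3.1]{AKOS96} with the numbering reversed, $\lambda_{i,n}=h_n^{N+1-i}$. Scalar prefactors are absorbed in $\Lambda_i$. In this numbering, the table of \cite[\S2.1]{AKOS96}, also used in \cite[\S3.1]{BBF26}, reads $[\lambda_{i,n},\lambda_{j,-n}]=L_{ij}^{[n]}/n$ with $L_{ij}=\kappa\big(\sigma_N^{-1}-\delta_{i,j}-(1-q_3)\mathbf{1}_{i<j}\big)$. Relation \eqref{eq:root} is the difference of two adjacent columns.}
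\begin{equation}\label{eq:root}
[\lambda_{i,n},\alpha_{j,m}]=\frac{\delta_{n+m,0}}{n}\,\kappa^{[n]}\big(q_3^n\delta_{i+1,j}-\delta_{i,j}\big).
\end{equation}

\begin{definition}[\cite{AKOS96}]
The algebra $\Wpr$ is the subalgebra of $\Apr$ generated by the currents $W_k(z)$ defined by
\begin{equation}\label{eq:miura}
\no{(1+\Lambda_N(z)T)\cdots(1+\Lambda_1(z)T)}=\sum_{k=0}^NW_k\big(q_3^{(k-1)/2}z\big)\,T^k.
\end{equation}
\end{definition}

Here $W_0(z)=1$, and $W_N(z)=1$ by \eqref{eq:constraint}.

\subsection{The algebra $\Wsub$}

The quiver of Figure~\ref{fig:quiver} encodes a Heisenberg algebra $\Asub$, with oscillators $x_{i,n}$ and zero modes $X_i$ for $i=0,\dots,N+1$ \cite[\S4.1]{BBF26}. The only non-zero entries of the antisymmetric matrix $\epsilon$ are $\epsilon_{1,0}=\epsilon_{N+1,1}=1$, $\epsilon_{0,N+1}=N-1$ and their opposites. On the vertices $0,1,N+1$, the matrix $C$ is
\begin{equation}\label{eq:head}
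(1-q_2)\begin{pmatrix}
-1&q_1&-q_1\sigma_{N-1}\\
-q_3&q_1q_3-1&1\\
q_3^{3-N}\sigma_{N-1}&-q_1q_3&q_1q_3
\end{pmatrix}.
\end{equation}
Its other non-zero entries are $C_{j-1,j}=q_3\kappa$, $C_{j,j}=-(1+q_3)\kappa$ and $C_{j,j-1}=\kappa$, for $j=2,\dots,N$. Because $\kappa^{[-1]}=q_3\kappa$, these entries say that, for $1\leq i\leq N$, $2\leq j\leq N$ and both signs of $n$,
\begin{equation}\label{eq:tail}
[x_{i,n},x_{j,m}]=\frac{\delta_{n+m,0}}{n}\,\kappa^{[n]}\big(q_3^n\delta_{i+1,j}-(1+q_3^n)\delta_{i,j}+\delta_{i-1,j}\big).
\end{equation}

\begin{definition}[\cite{BBF26}]
Let $Y_i(z)=\no{X_1(z)\cdots X_i(z)}$. The algebra $\Wsub$ is the subalgebra of $\Asub$ generated by
\begin{equation}\label{eq:G}
G^-(z)=X_0(z),\qquad G^+(z)=\no{X_{N+1}(z)(1+Y_N(z)T)\cdots(1+Y_1(z)T)}\cdot1.
\end{equation}
\end{definition}

The \emph{higher generators} are the coefficients in the commutator
\begin{equation}\label{eq:comm}
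[G^+(z),G^-(w)]=\sum_{m=1}^{N-1}\delta(q_3^{2-m}w/z)\,\CK_m(w)+\delta(q_2q_3^{2-N}w/z)\,\CK_N^+(z).
\end{equation}
That the commutator has this form will be proved together with the theorem. The $N$ delta functions have distinct supports, so the coefficients are unique.

\section{Deformed Inverse Quantum Hamiltonian Reduction}\label{sec:IQHR}

We now prove the embedding theorem of \cite[\S4.3]{BBF26}. The statement below also covers the generators $\CK_m(z)$ with $2<m<N$. Their triangular form is the analogue of the one found in \cite{Feh23} for the conformal algebra.

\begin{theorem}\label{thm:main}
There is a Heisenberg algebra $\CH_2$ of rank two, and an embedding
\begin{equation}
\Wsub\hookrightarrow\Wpr\otimes\CH_2,
\end{equation}
under which
\begin{equation}\label{eq:thmG}
G^-(z)\in\CH_2,\qquad G^+(z)=\sum_{k=0}^NA_k(z)\,W_k\big(q_3^{(k-1)/2}z\big),\qquad A_k(z)\in\CH_2.
\end{equation}
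The higher generators satisfy $\CK_N^+(z)\in\CH_2$ and, for $1\leq m\leq N-1$,
\begin{equation}\label{eq:thmK}
\CK_m(z)=\sum_{k=0}^{m-1}B_{m,k}(z)\,W_k\big(q_3^{(k+3)/2-m}z\big),\qquad B_{m,k}(z)\in\CH_2.
\end{equation}
In particular $\CK_1(z)\in\CH_2$, and $\CK_2(z)=B_{2,0}(z)+B_{2,1}(z)W_1(z)$ when $N\geq3$.
\end{theorem}

\begin{proof}
\emph{Detaching the tail.} Take $i=1$ in \eqref{eq:root}, and then take the difference of two consecutive values of $i$. The results are the relations \eqref{eq:tail}:
\[
[\lambda_{1,n},\alpha_{j,m}]=[x_{1,n},x_{j,m}],\qquad [\alpha_{i,n},\alpha_{j,m}]=[x_{i,n},x_{j,m}],\qquad 2\leq i,j\leq N.
\]
By the second equality we may identify $\alpha_{j,n}=x_{j,n}$, so that the $\lambda_{i,n}$ span the oscillators of the tail. By the first equality,
\begin{equation}
u_n=x_{1,n}-\lambda_{1,n}
\end{equation}
commutes with the tail. So do $x_{0,n}$ and $x_{N+1,n}$. Let $\CH_2$ be the Heisenberg algebra with oscillators $x_{0,n},u_n,x_{N+1,n}$ and zero modes $X_0,U,X_{N+1}$, where $U$ obeys the same relations as $X_1$.

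Replacing $x_{1,n}$ by $u_n$ is a change of basis. On zero modes, we set $X_1\mapsto U\Lambda_1$ and $X_j\mapsto\Lambda_j\Lambda_{j-1}^{-1}$ for $j=2,\dots,N$. This respects the relations, since these $X_j$ and the $\Lambda_i$ are central. It is injective, since the monomials $U\Lambda_1,\dots,U\Lambda_N$ are multiplicatively independent. We have obtained an embedding that fixes $X_0(z)$ and $X_{N+1}(z)$,
\begin{equation}\label{eq:iota}
\iota:\Asub\hookrightarrow\Apr\otimes\CH_2,\qquad Y_i(z)\mapsto U(z)\Lambda_i(z).
\end{equation}
It turns the product of $N$ factors in \eqref{eq:G} into the Miura transform \eqref{eq:miura}, with $T$ replaced by $U(z)T$. Hence \eqref{eq:thmG} holds with
\begin{equation}
A_k(z)=\no{X_{N+1}(z)U(z)U(q_3z)\cdots U(q_3^{k-1}z)},
\end{equation}
and $\iota$ maps $\Wsub$ into $\Wpr\otimes\CH_2$.

\medskip
\emph{Higher generators.} Put $\phi(x)=(q^{-1}-qx)/(1-x)$ and $\phi_m=\phi(q_3^{2-m}w/z)$. The fields $U$ and $X_1$ have the same OPEs with $X_0$, so \eqref{eq:wick} and the first column of \eqref{eq:head} give
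\[
X_{N+1}(z)X_0(w)::\phi_1\cdots\phi_{N-1},\qquad U(q_3^{m-1}z)X_0(w)::\phi_m^{-1}.
\]
For the opposite order, the first row gives the same formulas with $\phi(q_1q_3^{m-1}z/w)^{-1}$ in place of $\phi_m$. This is the same rational function, because $\phi(x)\phi(q_2^{-1}x^{-1})=1$. Thus, in either order, the OPE of $A_k(z)$ and $X_0(w)$ is an expansion of
\[
\phi_{k+1}\cdots\phi_{N-1}\quad\text{if }k<N,\qquad\qquad \phi_N^{-1}\quad\text{if }k=N.
\]
The poles are simple. They lie at $z=q_3^{2-m}w$ with $k<m<N$ in the first case, and at $z=q_2q_3^{2-N}w$ in the second. The two expansions of $1/(1-x)$ differ by $\delta(x)$. By partial fractions, $[A_k(z),X_0(w)]$ is therefore $\no{A_k(z)X_0(w)}$ times a linear combination of delta functions at these poles. Multiply by $W_k(q_3^{(k-1)/2}z)$, which commutes with $\CH_2$, and sum over $k$. This proves \eqref{eq:comm} and \eqref{eq:thmK}, with
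\begin{equation}\label{eq:B}
B_{m,k}(z)=c_{m,k}\,\no{A_k(q_3^{2-m}z)X_0(z)},\qquad \CK_N^+(z)=c\,\no{A_N(z)X_0(q_1q_3^{N-1}z)},
\end{equation}
for some constants $c_{m,k}$ and $c$.

\medskip
\emph{The rank.} The parameters $q_i^n$ are again generic, so it is enough to consider the modes $n=\pm1$. We claim that the creation mode in the exponent of $\CK_N^+(z)$,
\[
v=q_1q_3^{N-1}x_{0,-1}+\sigma_Nu_{-1}+x_{N+1,-1},
\]
is central. It commutes with the tail, so we only have to test it against $x_{0,1}$, $x_{1,1}$ and $x_{N+1,1}$. Multiply the equality $u_{-1}+\lambda_{i,-1}=x_{1,-1}+\cdots+x_{i,-1}$ by $q_3^{N-i}$ and sum over $i$. By \eqref{eq:constraint},
\[
\sigma_Nu_{-1}=\sigma_Nx_{1,-1}+\sigma_{N-1}x_{2,-1}+\cdots+x_{N,-1}.
\]
Only the columns $0,1,2,N+1$ of $C$ contribute to the three commutators. Up to the factor $1-q_2$, they are
\[
\begin{pmatrix}
-1&q_1&0&-q_1\sigma_{N-1}\\
-q_3&q_1q_3-1&q_3-q_1q_3&1\\
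q_3^{3-N}\sigma_{N-1}&-q_1q_3&0&q_1q_3
\end{pmatrix}
\begin{pmatrix}q_1q_3^{N-1}\\ \sigma_N\\ \sigma_{N-1}\\ 1\end{pmatrix}
=\begin{pmatrix}q_1a\\ q_1q_3a+b\\ q_1q_3b\end{pmatrix},
\]
where $a=\sigma_N-\sigma_{N-1}-q_3^{N-1}=0$ and $b=1+q_3\sigma_{N-1}-\sigma_N=0$. So the rank of $\CH_2$ is at most two.

The first and last columns of \eqref{eq:head} are also columns of the matrix of $\CH_2$. If they were proportional, the middle row would fix their ratio to be $-q_3$. The other two rows would then give $q_2=-\sigma_{N-1}=q_1q_3^{N-1}$, which genericity excludes. So the rank is exactly two.
\end{proof}

\begin{remark}
As in \cite{BBF26}, the algebra $\CH_2$ has three families of oscillators, with one central combination for each $n$. The proof also gives its realization by two bosons $[J_{r,n},J_{s,m}]=n\delta_{r,s}\delta_{n+m,0}$ and two Weyl pairs $P_rQ_s=q^{\delta_{r,s}}Q_sP_r$. For $n>0$, set
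\[
x_{0,-n}=\frac{J_{1,-n}}{n},\qquad x_{N+1,-n}=\frac{J_{2,-n}}{n},\qquad u_{-n}=-\frac{(q_1q_3^{N-1})^nJ_{1,-n}+J_{2,-n}}{n\,\sigma_N^{[n]}},
\]
and let $x_{0,n},u_n,x_{N+1,n}$ be $\frac1n\big(C_{i,0}^{[n]}J_{1,n}+C_{i,N+1}^{[n]}J_{2,n}\big)$ for $i=0,1,N+1$ respectively. The commutators with $x_{0,-n}$ and $x_{N+1,-n}$ are correct by construction, and those with $u_{-n}$ follow because $v$ is central. For the zero modes, take the polarization $X_0=P_2P_1^{-2}$, $U=Q_1$, $X_{N+1}=P_1^2Q_2^{2(N-1)}$ of \cite{BBF26}.

This realization sets the central oscillators to zero. Since $\iota$ is bijective on oscillators, it remains injective when this is done on both sides of \eqref{eq:iota}. The same is true of the specialization $X_2=\cdots=X_N=1$, $\Lambda_i=1$ made in \cite{BBF26}, under which $X_1=U$. Hence Theorem~\ref{thm:main} also holds for the minimal realization by $N+1$ bosons, with $\CH_2$ the diagonal Heisenberg algebra of rank two.
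\end{remark}

\begin{remark}
The constants in \eqref{eq:B} were not needed, but they can be read off from the OPEs:
\[
c=q-q^{-1},\qquad c_{m,k}=(q^{-1}-q)\prod_{k<l<N,\ l\neq m}\phi(q_3^{m-l}).
\]
This recovers the expressions of $\CK_1$, $\CK_2$ and $\CK_N^+$ in \cite[\S4.1]{BBF26}, except that the overall power of $q$ in $\CK_2$ comes out as $q^{N-3}$ instead of the printed $q^{3-N}$. The theorem does not depend on this factor.
\end{remark}

\end{document}
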